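\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Ators}{A_{\operatorname{tors}}}
\DeclareMathOperator{\Gal}{Gal}
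\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{A short proof of Manin--Mumford in arithmetic pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baldi, Richard and Ullmo described the Zariski closure, in an abelian scheme over a ring of $S$-integers, of a family of Galois orbits of torsion points reduced modulo varying primes. We obtain their theorem from a single linear recurrence satisfied by all torsion points, following the approach of Hrushovski and Pink--Roessler to Manin--Mumford. Their lifting theorem, for points of order prime to the residue characteristic, then follows from the pigeonhole principle and the product formula. We use neither Serre's theorem on homotheties, nor an isogeny theorem, nor equidistribution. An example shows that the proposed extension of the lifting theorem to points of arbitrary order does not hold.
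\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
In an abelian variety over an algebraically closed field, a \emph{torsion coset} is the translate of an abelian subvariety by a torsion point. The Manin--Mumford conjecture, settled in \cite{Ray}, reads as follows over $\Qbar$.

\begin{thm}[Raynaud]\label{mm}
In an abelian variety over $\Qbar$, the Zariski closure of any set of torsion points is a finite union of torsion cosets.
\end{thm}

Over $\overline{\FF}_p$ every point is torsion and nothing of the kind is true. Baldi, Richard and Ullmo \cite{BRU} found that the conclusion is restored if one reduces entire Galois orbits of torsion points over a number field, even when the prime varies with the orbit. Their result is the abelian counterpart of the variants of Andr\'e--Oort studied by Edixhoven and Richard (see \cite{ER} and \cite[Sec.~1.1]{BRU}). The purpose of this note is to give it a short proof. Theorem \ref{mm} is not assumed: it is reproved along the way.

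\subsection{Main results}\label{results}
Let $\cA$ be an abelian scheme of relative dimension $g\geq1$ over the ring $\Oo_{K,S}$ of $S$-integers of a number field $K$, where $S$ is a finite set of finite places. Write $A$ for its generic fibre, $\Ators$ for the torsion subgroup of $A(\Kbar)$, and $G=\Gal(\Kbar/K)$. For a prime ideal $\fp$ of $\Oo_{K,S}$, with residue field $\kappa(\fp)$, we denote the fibre by $\cA_\fp$ and the geometric fibre by $\cA_{\overline{\fp}}$. Closed subschemes are identified with their underlying sets. Given $a\in\Ators$, set
\[
E(a,\fp):=\overline{\{a\}}\cap\cA_\fp ,
\]
the closure being taken in $\cA$. We use the terminology of \cite{BRU}.
\begin{itemize}
\item A \emph{special $0$-cycle} is a set $E(a,\fp)$ with $\fp\neq0$.
\item A \emph{flat cycle} is the closure of the image in $\cA$ of a finite union of torsion cosets of $A_{\Kbar}$.
\item A \emph{torsion cycle} is the image in $\cA$ of a torsion coset of some $\cA_{\overline{\fp}}$ with $\fp\neq0$.
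\end{itemize}
The main theorem is \cite[Thm.~1.2]{BRU}.

\begin{thm}[Baldi--Richard--Ullmo]\label{main}
Let $E_n=E(a_n,\fp_n)$, $n\geq0$, be special $0$-cycles. The Zariski closure $\cV$ of $\bigcup_n E_n$ in $\cA$ is a finite union of flat cycles and torsion cycles.
\end{thm}

We also reprove its companion \cite[Thm.~1.4]{BRU}, which gives a condition for the torsion cycles to come from characteristic zero.

\begin{thm}[Baldi--Richard--Ullmo]\label{lift}
Suppose moreover that, for each $n$, the order of $a_n$ is prime to the characteristic of $\kappa(\fp_n)$. Then $\cV$ is a finite union of sets of the form $\cZ$ or $\cZ\cap\cA_\fp$, with $\cZ$ a flat cycle and $\fp\neq0$.
\end{thm}

The version at a fixed prime, which contains \cite[Thm.~1.5 and Cor.~1.6]{BRU}, is Theorem \ref{fixed} below.

Finally, \cite[Thm.~1.7]{BRU} asserts that at a fixed prime of residue characteristic $p$, with no condition on the orders, the components of $\cV$ still lift up to a quotient of $p$-rank zero. This is false as stated. In Section \ref{padic} we give a counterexample in the square of an elliptic curve. It does not affect Theorems \ref{main} and \ref{lift}.

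\subsection{Strategy of the proof and outline of the paper}

\subsubsection{Horizontal and weak vertical}
The proof of Theorem \ref{main} in \cite{BRU} adapts Hindry's method \cite{Hin}. It starts from Serre's theorem on homotheties and treats one orbit at a time, with multipliers that depend on the order of the point. Uniformity in the point and in the prime then requires an induction with B\'ezout estimates, bounds for primes and bounds for Jacobsthal's function.

We treat all orbits and all primes at once. As in the proofs of Theorem \ref{mm} by Hrushovski \cite{Hru} and Pink--Roessler \cite{PR1}, one element $\sigma\in G$ satisfies one equation $P(\sigma)=0$ on the whole of $\Ators$. On the tuples $(a,\sigma a,\dots,\sigma^{r-1}a)$, where $r=\deg P$, it therefore acts through the companion matrix of $P$. Our observation is that, although $\sigma$ need not act on the fibres $\cA_{\overline{\fp}}$, this integer matrix acts on the scheme $\cA^r$. It follows that $\cV$ is the projection of a closed set invariant under the matrix, and the fibres of such a set are unions of torsion cosets. No estimate is needed. The two ingredients are proved in Section \ref{prelim} and combined in Section \ref{horizontal}.

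\subsubsection{Vertical and lifting}
In \cite{BRU}, Theorem \ref{lift} rests on several forms of Faltings's isogeny theorem and on the estimates of Masser--W\"ustholz. Closer to our argument is a recent result of Xie and Yang \cite[Prop.~4.2]{XY}, which is essentially Theorem \ref{fixed} for divisible subgroups of $A[\ell^\infty]$; see also Yap \cite[Prop.~2.1]{Yap}. Xie and Yang combine the non-archimedean equidistribution theorem \cite{CL,Yuan} with the fact that the points are unramified at $\fp$, and their argument would equally give our Proposition \ref{notdense}.

In Section \ref{vertical} we exploit the absence of ramification in the same way, but replace equidistribution by one auxiliary section with coefficients $0,\pm1$. Pulling back by multiplication maps to obtain many sections of small height is a familiar device in diophantine approximation; see for instance \cite{DP}.

\section{Preliminaries and the method of Hrushovski and Pink--Roessler}\label{prelim}

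\subsection{Classical facts}\label{facts}
Besides basic algebraic geometry and group theory, Theorem \ref{main} uses only the following.
\begin{itemize}
\item (Good reduction and Weil's theorem, \cite[\S1]{ST}, \cite[\S21]{Mum}.) Let $\fp\neq0$ be a prime of $\Oo_{K,S}$ whose residue field has characteristic $p$ and cardinality $q$. The torsion points of order prime to $p$ are defined over an extension unramified above $\fp$. They are killed by $P_\fp(\sigma_\fp)$, where $\sigma_\fp\in G$ is a Frobenius element at $\fp$, and $P_\fp\in\Z[T]$ is a monic polynomial with $P_\fp(0)=q^g$ whose complex roots have absolute value $\sqrt q$.
\item (Class field theory, \cite[Ch.~VI, \S6]{Neu}.) An abelian extension of $K$ which is unramified at the finite places outside $S$, and at most tamely ramified at those in $S$, lies in a ray class field. In particular it is finite.
\item (Theorem of the cube, \cite[\S6]{Mum}.) If $L$ is a symmetric line bundle on an abelian variety $B$, then $\psi\mapsto\psi^*L$ is a quadratic form on $\End(B)$ with values in $\operatorname{Pic}(B)$.
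\end{itemize}
Whenever $K$ is replaced by a finite extension, $S$ is replaced by the set of places above it.

\subsection{An equation for all torsion points}
Call a non-constant monic polynomial $P\in\Z[T]$ \emph{expanding} if all its complex roots have absolute value $>1$.

\begin{lemma}\label{galois}
For every integer $m\geq1$ there exist $\sigma\in G$ and an expanding polynomial $P$, with $P(0)$ prime to $m$, such that $P(\sigma)$ kills $\Ators$.
\end{lemma}

The construction is that of \cite[Sec.~3]{PR1}, where the finiteness of the extension $F/K$ below is quoted from Serre \cite{Se1}. For $\ell>2g$ this finiteness has a direct proof, which is an easy case of the reasoning in \cite{Se2}.

\begin{proof}
Choose distinct primes $\ell,\ell'>2g$ which do not divide $m$ and lie below no place of $S$. We may replace $K$ by a finite extension, so we assume $A[\ell]\subset A(K)$. Let $K_1$ be the field generated over $K$ by $A[\ell^\infty]$, and $K_2$ the field generated by the torsion points of order prime to $\ell$. We claim that $F=K_1\cap K_2$ is finite over $K$.

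The group $\Gal(K_1/K)$ is pro-$\ell$. Hence so is $\Gal(F/K)$, which is therefore a quotient of an $\ell$-Sylow subgroup $\Pi$ of
\[
\Gal(K_2/K)\subset\prod_{p\neq\ell}\GL_{2g}(\Z_p).
\]
The kernel of $\GL_{2g}(\Z_p)\to\GL_{2g}(\FF_p)$ is pro-$p$, so the image of $\Pi$ in each factor is a finite $\ell$-group. The irreducible representations of such a group over $\Qbar_p$ have degree a power of $\ell$. As $2g<\ell$, each image is diagonalisable. Thus $\Pi$ is abelian, and so is $F/K$.

At a finite place outside $S$, at least one of $K_1,K_2$ is unramified, hence so is $F$. At a place in $S$ the residue characteristic is not $\ell$, so $F$ is at most tamely ramified. The claim follows from class field theory.

Replacing $K$ by $F$, we have $\Gal(K_1K_2/K)=\Gal(K_1/K)\times\Gal(K_2/K)$. Pick primes $\mathfrak l\mid\ell$ and $\mathfrak l'\mid\ell'$ of $K$, and let $\sigma\in G$ agree with $\sigma_{\mathfrak l'}$ on $K_1$ and with $\sigma_{\mathfrak l}$ on $K_2$. By Weil's theorem, $P=P_{\mathfrak l}P_{\mathfrak l'}$ has the required properties.
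\end{proof}

\begin{rmk}
The Galois input of \cite{BRU} is Serre's much deeper theorem that, for some $c\geq1$, every $c$-th power in $\widehat{\Z}^\times$ acts on $\Ators$ as an element of $G$. Granting this, the lemma is immediate. Take the homothety equal to $\ell'^{\,c}$ at $\ell$ and to $\ell^c$ elsewhere, and $P=(T-\ell^c)(T-\ell'^{\,c})$.
\end{rmk}

\subsection{A criterion for torsion cosets}
For multiplication by an integer, the next lemma goes back to Bogomolov \cite{Bog} and Hindry \cite{Hin}. In characteristic zero it is due to Pink and Roessler (\cite[Sec.~2]{PR1}, \cite[Prop.~1]{Roe}), who also classified invariant subvarieties in every characteristic \cite{PR2}. We prove the case we need directly.

\begin{lemma}\label{invariant}
Let $B$ be an abelian variety over an algebraically closed field $k$, and let $P$ be an expanding polynomial with $P(0)\neq0$ in $k$. Let $\varphi\in\End(B)$ satisfy $P(\varphi)=0$. Then every closed subset $X\subset B$ with $\varphi(X)=X$ is a finite union of torsion cosets.
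\end{lemma}

\begin{proof}
Since $\varphi$ divides $[P(0)]$ in $\Z[\varphi]$, it is an \'etale isogeny. Each irreducible component of $X$ is the image of a component, so $\varphi$ permutes the components. For $e\geq1$, the hypotheses still hold for $\varphi^e$ and $\prod_\alpha(T-\alpha^e)$, where $\alpha$ runs over the roots of $P$ with multiplicity. We may thus assume $X$ irreducible. Let $H=\{b\in B:b+X=X\}$, a closed subgroup which we give its reduced structure.

Suppose first that $H=0$. We show that $d=\dim X$ is zero. The map $\varphi\colon X\to X$ is unramified, and it is injective outside the proper closed subsets $X\cap(b+X)$, for $0\neq b\in\ker\varphi$. So it has degree one. Fix a symmetric ample line bundle $L$ on $B$ and consider the intersection numbers
\[
\delta(Q)=\bigl(Q(\varphi)^*L\bigr)^d\cdot X,\qquad Q\in\Z[T]/(P).
\]
By the theorem of the cube, $\delta$ is a homogeneous polynomial function of degree $2d$ on this lattice. By the projection formula, $\delta(TQ)=\delta(Q)$. The polynomial $\delta$ and this identity extend to $\R[T]/(P)$. In that algebra $T$ is invertible and $T^{-n}\to0$, because $P$ is expanding. Therefore
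\[
\delta(0)=\lim_{n\to\infty}\delta(T^{-n})=\delta(1)=L^d\cdot X>0,
\]
which forces $d=0$.

In general $\varphi(H)\subset H$, so $\varphi$ induces an endomorphism of $B/H$ killed by $P$. The invariant subvariety $X/H$ has trivial stabiliser, so it is a point by the first case. Thus $X=b+H$ for some $b$, and $H$ is irreducible, that is, an abelian subvariety. The point $X/H$ is fixed by $\varphi$, hence killed by the non-zero integer $P(1)$. As $H$ is divisible, $P(1)b=P(1)h$ for some $h\in H$, and $X=(b-h)+H$ is a torsion coset.
\end{proof}

\section{Horizontal and weak vertical, Theorem \ref{main}}\label{horizontal}

\subsection{Statement of the main proposition}
The generic fibre and the closed fibres are handled by the same argument, so in this section primes are allowed to be zero.

\begin{prop}\label{fibres}
Let $(a_n)$ be a sequence in $\Ators$, let $(\fp_n)$ be a sequence of primes of $\Oo_{K,S}$, and let $\cV$ be the closure of $\bigcup_nE(a_n,\fp_n)$. For every prime $\fq$, the geometric fibre $\cV_{\overline{\fq}}$ is a finite union of torsion cosets of $\cA_{\overline{\fq}}$.
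\end{prop}

\subsection{Proof of Proposition \ref{fibres}}
For each $\fp\neq0$, the choice of a place of $\Kbar$ above $\fp$ gives a reduction homomorphism $\pi_\fp\colon A(\Kbar)\to\cA(\overline{\kappa(\fp)})$. Let $\pi_0$ be the identity. As $G$ is transitive on the places above $\fp$, the set $E(a,\fp)$ consists of the points of $\cA$ underlying $\pi_\fp(G\cdot a)$.

By Lemma \ref{galois} there are $\sigma\in G$ and an expanding polynomial $P=T^r+c_{r-1}T^{r-1}+\dots+c_0$, with $c_0\neq0$ in $\kappa(\fq)$, such that $P(\sigma)$ kills $\Ators$. The endomorphism
\[
\varphi(x_0,\dots,x_{r-1})=(x_1,\dots,x_{r-1},-c_0x_0-\dots-c_{r-1}x_{r-1})
\]
of the abelian scheme $\cA^r$ satisfies $P(\varphi)=0$. For $b\in\Ators$ put
\[
u_\fp(b)=\bigl(\pi_\fp(b),\pi_\fp(\sigma b),\dots,\pi_\fp(\sigma^{r-1}b)\bigr).
\]
Since $P(\sigma)b=0$ and $\pi_\fp$ is additive, we have
\begin{equation}\label{shift}
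\varphi(u_\fp(b))=u_\fp(\sigma b).
\end{equation}

Let $\Omega\subset\cA^r$ be the set of points underlying the $u_{\fp_n}(b)$, for all $n$ and all $b\in G\cdot a_n$, and let $\cW$ be its closure. Since $\sigma$ permutes each orbit $G\cdot a_n$, equation \eqref{shift} gives $\varphi(\Omega)=\Omega$. The first projection $\pr\colon\cA^r\to\cA$ maps $\Omega$ onto $\bigcup_nE(a_n,\fp_n)$. Both maps are proper, so
\[
\varphi(\cW)=\cW\qquad\text{and}\qquad\pr(\cW)=\cV .
\]
Surjectivity is preserved by base change. Hence $\varphi(\cW_{\overline{\fq}})=\cW_{\overline{\fq}}$ and $\pr(\cW_{\overline{\fq}})=\cV_{\overline{\fq}}$. By Lemma \ref{invariant}, $\cW_{\overline{\fq}}$ is a finite union of torsion cosets, and therefore so is its projection. \qed

\subsection{Proof of Theorem \ref{main}, and Theorem \ref{mm}}

\begin{proof}[Proof of Theorem \ref{main}]
Each of the finitely many irreducible components of $\cV$ either is the closure of its generic fibre or lies in a closed fibre. So $\cV$ is the union of the closure of $\cV_K$ and of finitely many fibres $\cV_\fq$ with $\fq\neq0$. By Proposition \ref{fibres}, the former is a flat cycle and the latter are finite unions of torsion cycles.
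\end{proof}

\begin{proof}[Proof of Theorem \ref{mm}]
Let $Z$ be the closure of a set $\{a_n\}$ of torsion points. Choose $K$ and $S$ such that the abelian variety comes from an abelian scheme over $\Oo_{K,S}$ and $Z$ is defined over $K$. Apply Proposition \ref{fibres} with $\fq$ and all the $\fp_n$ equal to zero: then $\cV_{\overline{\fq}}=Z$.
\end{proof}

\section{Strong vertical, Theorem \ref{lift}}\label{vertical}

Fix a prime $\fp\neq0$ of residue characteristic $p$. We prove that, for Galois-stable sets of torsion points of order prime to $p$, Zariski closure commutes with reduction.

\begin{thm}\label{fixed}
Let $\Sigma\subset\Ators$ be a $G$-stable set of points of order prime to $p$, and let $\cZ$ be its closure in $\cA$, which is a flat cycle by Theorem \ref{mm}. Then the closure of $\bigcup_{a\in\Sigma}E(a,\fp)$ is $\cZ\cap\cA_\fp$.
\end{thm}

\subsection{Proof of Theorem \ref{lift}}
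Assume Theorem \ref{fixed} for the moment. We already know that the closure of $\cV_K$ is a flat cycle. Let $Y$ be an irreducible component of $\cV$ contained in a closed fibre $\cA_\fq$. The points of $\bigcup_nE_n$ lying on $Y$ are dense in $Y$, so
\[
Y\subset\overline{\bigcup_{n\,:\,\fp_n=\fq}E_n}\subset\cV .
\]
By Theorem \ref{fixed}, applied at $\fq$ to the union of the corresponding orbits $G\cdot a_n$, the middle term is the intersection of $\cA_\fq$ with a flat cycle. There are finitely many such $Y$, and the theorem follows. \qed

\subsection{An auxiliary section}
The heart of Theorem \ref{fixed} is the case $\cZ=\cA$.

\begin{prop}\label{notdense}
Let $V\subsetneq\cA_\fp$ be a closed subset. The points $a\in\Ators$ of order prime to $p$ such that $E(a,\fp)\subset V$ are not Zariski dense in $A$.
\end{prop}

We construct a non-zero section of a line bundle which vanishes at all these points.

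\subsubsection{Notation}
Let $R$ be the localisation of $\Oo_{K,S}$ at $\fp$, let $\varpi$ be a uniformiser, and put $q=\#\kappa(\fp)$ and $N=4^g$. The abelian scheme $\cA_R$ is projective \cite[XI.1.4]{RayA}, so it carries a symmetric very ample line bundle $\cL$. As $R$ is local, the theorem of the cube gives $[2]^*\cL\cong\cL^{4}$. By Riemann--Roch on $A$ \cite[\S16]{Mum}, for $n\geq1$ the free $R$-module $M_n=H^0(\cA_R,\cL^n)$ has rank $\chi n^g$, where $\chi$ is the rank of $M_1$. Replacing $\cL$ by a large power, we may assume the following.
\begin{itemize}
\item Some $t\in M_1$ vanishes on $V$ but not identically on $\cA_\fp$. Indeed the ideal sheaf of $V$ in $\cA_R$, twisted by a large power of $\cL$, is globally generated.
\item There are $x_1,\dots,x_N\in M_1$ such that the functions $f_i=x_i/x_1$ form a basis of the function field $K(A)$ over $[2]^*K(A)$. Indeed $[2]$ has degree $N$. Choose a basis with $f_1=1$, and write its elements as quotients of sections with a common denominator.
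\end{itemize}

Complete $x_1,\dots,x_N$ to a finite generating family $(x_i)$ of $M_1$, and let $h$ be the absolute logarithmic Weil height on $A(\Kbar)$ in these projective coordinates. It differs by a bounded function from the N\'eron--Tate height, which vanishes on torsion points \cite[Sec.~B.5]{HS}. So $h\leq h_0$ on $\Ators$, for some constant $h_0$.

Let $F/K$ be a finite extension. For a place $w$ of $F$, let $|\cdot|_w$ extend the usual real or $\ell$-adic absolute value of $\Q$, and put $d_w=[F_w:\Q_w]/[F:\Q]$. For $b\in A(F)$, give the fibre $\cL(b)$ the $w$-adic norm for which $\max_i\|x_i(b)\|_w=1$. The definition of $h$ and the product formula give
\begin{equation}\label{height}
\sum_w d_w\log\|z\|_w=-h(b)\qquad\text{for every }0\neq z\in\cL(b).
\end{equation}
If $w\mid\fp$, then $b$ extends to a point of $\cA_R$ over the valuation ring $\Oo_w\subset F$. The unit ball of $\|\cdot\|_w$ is then the lattice $b^*\cL$, because the $x_i$ generate $\cL$.

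\subsubsection{Construction}
Let $k\geq2$ be a large integer, and put
\[
n=1+4+\dots+4^{k-1},\qquad m=k^2<n .
\]
Fix an isomorphism $\bigotimes_{j=0}^{k-1}[2^j]^*\cL\cong\cL^n$ over $R$, and consider the $N^k$ sections
\[
s_I=\bigotimes_{j=0}^{k-1}[2^j]^*x_{i_j}\in M_n,\qquad I=(i_0,\dots,i_{k-1})\in\{1,\dots,N\}^k .
\]
They are linearly independent over $K$. Indeed $([2^j]^*f_i)_i$ is a basis of $[2^j]^*K(A)$ over $[2^{j+1}]^*K(A)$, so the products $s_I/s_{(1,\dots,1)}=\prod_j[2^j]^*f_{i_j}$ form a basis of $K(A)$ over $[2^k]^*K(A)$.

The $R$-module $M_n/t^mM_{n-m}$ is torsion-free. For if $\varpi y=t^my'$, then $y'$ vanishes on the integral scheme $\cA_\fp$, so $y'$ is divisible by $\varpi$ and $y\in t^mM_{n-m}$. This module is therefore free, of rank $\chi(n^g-(n-m)^g)\leq\chi gmn^{g-1}$. It follows that
\[
\log_2\#\bigl(M_n/(t^mM_{n-m}+\varpi^mM_n)\bigr)\leq\chi g\,k^4\,4^{k(g-1)}\log_2q .
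\]
For $k$ large the right-hand side is less than $4^{kg}=N^k$. Two of the $2^{N^k}$ subsets of $\{s_I\}$ then have the same sum in this quotient. Subtracting, we obtain a non-zero section
\begin{equation}\label{section}
s=\sum_I\varepsilon_Is_I\in t^mM_{n-m}+\varpi^mM_n,\qquad\varepsilon_I\in\{0,1,-1\}.
\end{equation}

\subsubsection{Proof of Proposition \ref{notdense}}
Let $a$ be as in the statement, and let $F=K(a)$. Give the fibre $\cL^n(a)=\bigotimes_j\cL(2^ja)$ the tensor product norms. Then $\|s_I(a)\|_w\leq1$ for all $I$ and $w$. Hence $\|s(a)\|_w\leq N^k$ at the infinite places, and $\|s(a)\|_w\leq1$ at the finite ones.

At a place $w\mid\fp$ we can do better. The unit ball of $\cL^n(a)$ is the lattice $a^*\cL^n$, since our isomorphism is defined over $R$. The closed point of $\Spec\Oo_w$ is sent by $a$ into $E(a,\fp)\subset V$, where $t$ vanishes. As the order of $a$ is prime to $p$, the extension $F/K$ is unramified at $w$, so $\varpi$ generates the maximal ideal of $\Oo_w$. Thus $a^*t\in\varpi\cdot a^*\cL$, and \eqref{section} yields $\|s(a)\|_w\leq|\varpi|_w^m$.

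Suppose that $s(a)\neq0$. We have $\sum_{w\mid\infty}d_w=1$ and $\sum_{w\mid\fp}d_w\log|\varpi|_w=-(\log q)/[K:\Q]$. Applying \eqref{height} to the torsion points $2^ja$, we find
\[
-kh_0\leq-\sum_{j=0}^{k-1}h(2^ja)=\sum_wd_w\log\|s(a)\|_w\leq k\log N-k^2\,\frac{\log q}{[K:\Q]} .
\]
This is impossible once $k>[K:\Q](h_0+\log N)/\log q$, a bound which does not depend on $a$. For such a $k$, the non-zero section $s$ vanishes at all the points under consideration. \qed

\subsection{Proof of Theorem \ref{fixed}}
Let $K'/K$ be a finite extension. The finite morphism $\cA_{\Oo_{K',S'}}\to\cA$ maps the closure of $\Sigma$ onto $\cZ$, and maps $\bigcup_{\fp'\mid\fp}E(a,\fp')$ onto $E(a,\fp)$. So it suffices to prove the theorem over $K'$, at all $\fp'\mid\fp$.

By Theorem \ref{mm}, we may then assume that each component of the closure of $\Sigma$ in $A_{\Kbar}$ has the form $b+B$, where the point $b\in\Sigma$ and the abelian subvariety $B$ are defined over $K$. The set $\Sigma\cap(b+B)$ is $G$-stable and dense in $b+B$, so we can treat the components separately. Translation by $-b$ extends to $\cA$ and keeps the orders prime to $p$. We are reduced to the case where $\Sigma$ is dense in an abelian subvariety $B$, and we may assume $B\neq0$.

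Let $V$ be the closure of $\bigcup_{a\in\Sigma}E(a,\fp)$. Clearly $V\subset\cZ\cap\cA_\fp$. Being an abelian subvariety of $A$, the variety $B$ has good reduction outside $S$ \cite[\S1]{ST}. So it extends to an abelian scheme $\cB$ over $\Oo_{K,S}$, and the inclusion extends to a morphism $\iota\colon\cB\to\cA$ \cite[Sec.~1.2, Prop.~8]{BLR}. Since $\iota$ is proper, its image is $\cZ$. For every $a\in\Sigma$, the special $0$-cycle of $\cB$ attached to $(a,\fp)$ lies in $\iota^{-1}(V)$. Proposition \ref{notdense}, applied to $\cB$, gives $\iota^{-1}(V)=\cB_\fp$. Therefore $\cZ\cap\cA_\fp=\iota(\cB_\fp)\subset V$. \qed

\section{Purely \texorpdfstring{$p$}{p}-adic phenomena, a counterexample}\label{padic}

Let $(a_n)$ be any sequence in $\Ators$, and let $\alpha+\mathfrak B$ be a component of the closure of $\bigcup_nE(a_n,\fp)$. According to \cite[Thm.~1.7]{BRU}, there should be an abelian subvariety $B\subset A_{\Kbar}$ whose reduction $B_\fp$ contains $\mathfrak B$, with $B_\fp/\mathfrak B$ of $p$-rank zero. The graph of Frobenius shows that this can fail.

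\begin{prop}\label{counter}
Let $C/\Q$ be an elliptic curve with $\End(C_{\Qbar})=\Z$ and with good ordinary reduction $C_p$ at a prime $p$. Let $A=C\times C$, and let $\Gamma\subset C_p\times C_p$ be the graph of the Frobenius endomorphism $\Phi$ of $C_p$.
\begin{enumerate}
\item The curve $\Gamma$ is the closure of the union of a sequence of special $0$-cycles.
\item The only abelian subvariety of $A_{\Qbar}$ whose reduction contains $\Gamma$ is $A_{\Qbar}$ itself, and the quotient $(C_p\times C_p)/\Gamma$ has $p$-rank one.
\end{enumerate}
\end{prop}

One can take $C\colon y^2+y=x^3-x^2$ and $p=3$. Indeed the discriminant is $-11$, the invariant $j=-2^{12}/11$ is not an integer, and $\#C_3(\FF_3)=5$.

\begin{proof}
On $C_p(\overline{\FF}_p)[p^\infty]\cong\Q_p/\Z_p$, the endomorphism $\Phi$ acts as multiplication by some $\lambda\in\Z_p$. The countable set
\[
\Sigma=\{(x,\lambda x):x\in C(\Qbar)[p^\infty]\}
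\]
is Galois-stable, because the Galois action is $\Z_p$-linear. The reduction map $C(\Qbar)[p^\infty]\to C_p(\overline{\FF}_p)[p^\infty]$ is $\Z_p$-linear, and it is surjective because the kernel of $[p^n]$ on an abelian scheme is finite and flat. So the reduction of $\Sigma$ is $\{(y,\Phi(y)):y\in C_p(\overline{\FF}_p)[p^\infty]\}$. This is an infinite subset of the irreducible curve $\Gamma$, which proves (1).

Since $\End(C_{\Qbar})=\Z$, a proper abelian subvariety of $A_{\Qbar}$ is killed by $(x,y)\mapsto mx+ny$ for some integers $(m,n)\neq(0,0)$. If its reduction contained $\Gamma$, we would have $[m]=-[n]\Phi$. Taking degrees gives $m^2=n^2p$, which is impossible. Finally, $(x,y)\mapsto y-\Phi(x)$ identifies $(C_p\times C_p)/\Gamma$ with the ordinary curve $C_p$.
\end{proof}

\begin{rmk}
The same example contradicts the intermediate statement \cite[Thm.~5.2]{BRU}. The subspace $\{(x,\lambda x)\}$ of the rational Tate module $V_p(A)$ is Galois-stable and reduces onto $V_p(\Gamma)$. That line has irrational slope $\lambda$, so it is not the image of an idempotent of $\End(A)\otimes\Q=\operatorname{M}_2(\Q)$.
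\end{rmk}

\end{document}
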